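\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{fact}[prop]{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Forget}{Forget}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\sVec}{\mathsf{sVec}}
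\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}
\title{Lifting braided enrichments along arbitrary tensor functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An enrichment of a tensor category $\cC$ in a braided category $\cV$ is given by a braided functor $\cV\to Z(\cC)$. Jones, Morrison, Penneys, and Plavnik classified its lifts to a group-graded extension of fusion categories. We classify its lifts along an arbitrary tensor functor $\cC\to\cD$, with no assumption of grading, semisimplicity, finiteness, or characteristic zero. The grading group is replaced by a canonical pair of group schemes $H\subseteq G$, and lifts correspond to splittings of an extension of $G$ which are prescribed on $H$. As an application, for finite tensor categories in characteristic zero, we show that the lifts form a disjoint union of affine spaces, and we give a sharp bound on their number.
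\end{abstract}
\maketitle

\section{Introduction}

Morrison and Penneys \cite{MP} showed that rigid monoidal categories enriched in a braided category $\cV$ are described, under a mild adjointness hypothesis, by braided functors $\cF:\cV\to Z(\cC)$ into the Drinfeld center of an ordinary monoidal category. When $\cF$ is strong monoidal, the pair $(\cC,\cF)$ is a module tensor category in the sense of \cite{HPT}. The Drinfeld center is not functorial, so an enrichment of $\cC$ does not push forward along a tensor functor $\Phi:\cC\to\cD$. One has to extend the half-braidings of the objects $\cF(v)$ to $\cD$, coherently in $v$. We call such an extension a \emph{lift} of $\cF$ along $\Phi$.

Jones, Morrison, Penneys, and Plavnik \cite[Thms.~1.1 and 1.2]{JMPP} classified the lifts when $\cV$, $\cC$, and $\cD$ are fusion categories in characteristic zero and $\cC$ is the trivial component of a faithful $G$-grading on $\cD$. In that setting $G$ acts on $Z(\cC)$ by \cite{ENO10,GNN}. Lifts are $G$-equivariant structures on $\cF$, and following a method of \cite{BJLP}, these are the splittings of an extension of $G$ by $\Aut_\otimes(\cF)$. Graded extension theory has since been developed for finite tensor categories \cite{DN}. A general inclusion of fusion categories, however, is only graded by a hypergroup (see \cite{Bis}), and a general tensor functor comes with no group at all.

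In this article, we show that a group nevertheless governs the lifting problem for every tensor functor. We work over an algebraically closed field $\Bbbk$ of any characteristic, and our tensor categories need not be finite or semisimple. Call $\cF$ \emph{admissible} if each $\cF(v)$ is a quotient in $Z(\cC)$ of an object whose half-braiding extends along $\Phi$. This condition is obviously necessary for a lift to exist.

\begin{thm}\label{thm:main}
Let $\Phi:\cC\to\cD$ be a tensor functor between tensor categories. There is a pair $H\subseteq G$ of affine group schemes in a symmetric tensor category, depending only on $\Phi$, with the following property. Let $\cV$ be a rigid monoidal category and $\cF:\cV\to Z(\cC)$ an admissible strong monoidal functor. Then there is an exact sequence
\begin{equation}\label{eq:sequence}
1\longrightarrow N\longrightarrow E\xrightarrow{\ \pi\ }G,
\end{equation}
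where $N$ is the group of monoidal automorphisms of $\cF$ after de-equivariantization by $H$, together with a homomorphism $\iota:H\to E$ over $G$. The following three sets correspond bijectively to one another.
\begin{itemize}
\item Lifts of $\cF$ along $\Phi$.
\item $G$-equivariant structures on $\cF$ which extend its canonical $H$-equivariant structure.
\item Homomorphisms $s:G\to E$ such that $\pi\circ s=\id_G$ and $s|_H=\iota$.
\end{itemize}
\end{thm}

The objects of $Z(\cC)$ equipped with an extension of their half-braiding form a braided tensor category $\cB_\Phi$. The group $G$ is the fundamental group of the M\"uger center $\cS$ of $\cB_\Phi$, and $H$ is the fundamental group of the image $\cT$ of $\cS$ in $Z(\cC)$. The remaining terms are defined in \S\ref{sec:equivariant}. We call $(G,H)$ the \emph{Galois pair} of $\Phi$. In characteristic zero, it can be taken to be a pair of supergroup schemes when $\cC$ is finite, and a pair of finite groups when $\Phi$ is an inclusion of fusion categories.

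For a graded extension of fusion categories, $G$ is the grading group, $H$ is trivial, and every $\cF$ is admissible. We then recover the descriptions of lifts by equivariant structures and by splittings from \cite{JMPP}. We do not generalize their description by the enriched Brauer-Picard groupoid, which uses that $\cD$ is a sum of invertible $\cC$-bimodules.

Both new features of Theorem \ref{thm:main}, admissibility and the subgroup $H$, already occur for inclusions of fusion categories. For an inclusion of finite tensor categories, they can be read off from one object. Let $\Forget_\cC:Z(\cD)\to Z_\cC(\cD)$ be the forgetful functor to the relative center, let $I_\cC$ be its right adjoint, and put $A:=I_\cC(1)$. We write $\langle a\rangle$ for the tensor subcategory generated by $a$.

\begin{thm}\label{thm:finite}
Let $\cC$ be a tensor subcategory of a finite tensor category $\cD$.
\begin{enumerate}
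\item $\cS$ is the M\"uger center of $\langle A\rangle\subseteq Z(\cD)$.
\item $\cF$ is admissible if and only if $\cF(\cV)$ centralizes $Z(\cC)\cap\langle\Forget_\cC(A)\rangle$.
\item If $A_0$ is the largest subobject of $A$ which centralizes $A$, then
\[
[G:H]:=\frac{\FPdim(\cS)}{\FPdim(\cT)}=\FPdim(A_0)\le\frac{\FPdim(\cD)}{\FPdim(\cC)}.
\]
\end{enumerate}
\end{thm}

In \S\ref{sec:examples} we compute several Galois pairs. In \S\ref{sec:application} we apply the two theorems above to the set of all lifts, which for finite tensor categories is an affine variety.

\begin{thm}\label{thm:variety}
Suppose $\Bbbk$ has characteristic zero, and let $\Phi:\cC\to\cD$ and $\cF:\cV\to Z(\cC)$ be tensor functors between finite tensor categories. The variety of lifts of $\cF$ along $\Phi$ is isomorphic to a disjoint union of affine spaces $\bbA^{m_1}\sqcup\dots\sqcup\bbA^{m_n}$ with $n\geq 0$, and
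\[
\sum_{i=1}^n2^{m_i}\le\FPdim(\cV)^{\lfloor\log_2\ell\rfloor},
\qquad\text{where }\ell:=\frac{\FPdim(\cD)}{\FPdim(\operatorname{Im}\Phi)}.
\]
If $\cD$ is a fusion category, then all $m_i$ are zero.
\end{thm}

The bound is attained whenever $\ell$ and $\FPdim(\cV)$ are prescribed powers of $2$, and in positive characteristic the variety can be singular (Example \ref{ex:Hom}). For fusion categories, finiteness without a bound follows from Ocneanu rigidity \cite{ENO05}. In the non-semisimple case, the closest work we know is \cite{FGS}, which computes tangent spaces to the related variety of braidings.

The main step towards Theorem \ref{thm:main} is Theorem \ref{thm:descent}, which reduces the lifting problem for any braided tensor functor to a lifting problem between symmetric categories. Deligne's reconstruction theorem \cite{Del90} then produces the groups. The idea that a braided functor is controlled by the M\"uger center comes from \cite[Prop.~3.22]{DMNO}, where a surjective braided functor between fusion categories is shown to be given by a transparent \'etale algebra. In the fusion case, the groups $H\subseteq G$ can be extracted from that result. Algebras do not suffice in general: restriction from $SL_2$ to a Borel subgroup is surjective and is not an equivalence, yet its algebra is trivial. We use instead the enrichment of a braided category over its own M\"uger center, together with rigidity of $\cV$.

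Theorem \ref{thm:finite} is close to the correspondence between subalgebras and tensor subcategories of \cite[\S4]{DMNO}, which Shimizu and Yadav have recently studied for finite tensor categories \cite{SYa,SYb}. We include a direct proof of the form we need. Our main contributions are Theorems \ref{thm:main}, \ref{thm:variety}, and \ref{thm:descent}.

\section{Background}

We follow the terminology of \cite{EGNO}. A \emph{tensor category} is an essentially small, locally finite, $\Bbbk$-linear abelian rigid monoidal category with bilinear tensor product and $\End(1)=\Bbbk$. Its tensor product is exact. A \emph{tensor functor} is an exact linear strong monoidal functor, and it is automatically faithful. A \emph{tensor subcategory} is a full subcategory containing $1$ and closed under direct sums, tensor products, duals, and subquotients. The \emph{image} of a tensor functor consists of the subquotients of its values, and the functor is \emph{surjective} if its image is everything. We suppress associators, unitors, and tensorators. Our evaluations are $a^*\otimes a\to1$ and $a\otimes{}^*a\to1$.

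A half-braiding on $z$ is written $\sigma^z_d:d\otimes z\to z\otimes d$, and the braiding on the center is $\beta_{y,z}=\sigma^z_y$. Objects $a,b$ of a braided tensor category \emph{centralize} each other if $\beta_{b,a}\beta_{a,b}=\id$. This property passes to direct sums, tensor products, duals, and subquotients. We write $\cX'$ for the centralizer of $\cX$. The \emph{M\"uger center} of a braided tensor category is the subcategory of objects which centralize all of it.

\subsection{Lifts of an enrichment}

Fix a tensor functor $\Phi:\cC\to\cD$. Throughout, $\cV$ is an essentially small rigid monoidal category.

\begin{defn}
A \emph{lift along $\Phi$} of a strong monoidal functor $\cF:\cV\to Z(\cC)$ is a family of half-braidings
\[
\widetilde\sigma_{d,v}:d\otimes\Phi\cF(v)\to\Phi\cF(v)\otimes d\qquad(d\in\cD,\ v\in\cV)
\]
which makes $\Phi\cF$ into a monoidal functor $\cV\to Z(\cD)$, and which satisfies $\widetilde\sigma_{\Phi(c),v}=\Phi(\sigma^{\cF(v)}_c)$ for $c\in\cC$. We write $\Lift_\Phi(\cF)$ for the set of lifts.
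\end{defn}

If $\cV$ and $\cF$ are braided, the last condition forces the functor $\cV\to Z(\cD)$ to be braided. When $\Phi$ is the inclusion of the trivial component of a grading, $\Lift_\Phi(\cF)$ is the first set in \cite[Thm.~1.1]{JMPP}.

\begin{defn}
An object of $\cB_\Phi$ is an object $z\in Z(\cC)$ together with a half-braiding $\widetilde\sigma$ on $\Phi(z)$ such that $\widetilde\sigma_{\Phi(c)}=\Phi(\sigma^z_c)$ for $c\in\cC$. A morphism is a morphism $f$ in $Z(\cC)$ such that $\Phi(f)$ is a morphism in $Z(\cD)$.
\end{defn}

Kernels, cokernels, tensor products, and duals in $\cB_\Phi$ are computed in $\cC$. So $\cB_\Phi$ is a braided tensor category, and the forgetful functor $P:\cB_\Phi\to Z(\cC)$ is a braided tensor functor.

More generally, let $P:\cB\to\cW$ be any tensor functor. A \emph{lift} of $w\in\cW$ is an object $b\in\cB$ with an isomorphism $Pb\cong w$. Once lifts of $w$ and $w'$ are chosen, we say that a morphism $w\to w'$ \emph{descends} if it has the form $P(f)$. Such an $f$ is unique, and it is invertible if $P(f)$ is. Two lifts of $w$ are \emph{equivalent} if $\id_w$ descends. A \emph{lift along $P$} of a monoidal functor $\cF:\cV\to\cW$ is a choice, up to equivalence, of lifts of all $\cF(v)$ for which the morphisms $\cF(g)$, the tensorators, and the unit constraint descend. For $P:\cB_\Phi\to Z(\cC)$, an equivalence class of lifts of an object is an extension of its half-braiding. Thus lifts along $P$ are the same as lifts along $\Phi$.

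\begin{lem}\label{lem:cancel}
Let $f:Pb\to Pb'$. If $f\circ P(e)$ descends for some morphism $e:a\to b$ with $P(e)$ epic, then $f$ descends. If $P(m)\circ f$ descends for some $m:b'\to a$ with $P(m)$ monic, then $f$ descends.
\end{lem}
\begin{proof}
Write $f\circ P(e)=P(h)$. As $P$ is exact and faithful, $e$ is epic and $h$ vanishes on $\ker(e)$. So $h=\widetilde f\circ e$ for some $\widetilde f$, and $P(\widetilde f)=f$. The second claim is dual.
\end{proof}

\subsection{Group schemes in symmetric tensor categories}

Let $\cU$ be a symmetric tensor category. An \emph{affine group scheme in $\cU$} is a representable group-valued functor on commutative algebras $R$ in $\Ind(\cU)$. An action of such a group $G$ on $X\in\cU$ is a natural family of homomorphisms $G(R)\to\Aut_R(X\otimes R)$. An $R$-linear endomorphism of $X\otimes R$ is determined by its effect on the sets $\Hom(1,X\otimes R')$ for $R$-algebras $R'$, as one sees by taking $R'=R\otimes\Sym(X^*)$.

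\begin{thm}[{\cite[\S8, Thm.~8.17]{Del90}}]\label{thm:Deligne}
Let $\omega:\cS\to\cU$ be a symmetric tensor functor between symmetric tensor categories. The monoidal automorphisms of the functors $\omega(-)\otimes R$ form an affine group scheme $\Aut_\otimes(\omega)$ in $\cU$, which receives a homomorphism from $\Aut_\otimes(\id_\cU)$. The functor $\omega$ induces an equivalence from $\cS$ to the category of objects of $\cU$ with an action of $\Aut_\otimes(\omega)$ that restricts to the canonical action of $\Aut_\otimes(\id_\cU)$.
\end{thm}

\begin{fact}[{\cite{Del02}, \cite[\S9.11]{EGNO}}]\label{fact:super}
In characteristic zero, every finite symmetric tensor category has a symmetric tensor functor $\omega$ to $\sVec$, and $\Aut_\otimes(\omega)$ is a finite supergroup. By Kostant's theorem, the group algebra of a finite supergroup $G$ is $\Bbbk G=\Bbbk G_0\ltimes\bigwedge\mathfrak g$, where $G_0=G(\Bbbk)$ is a finite group and the Lie superalgebra $\mathfrak g$ is a purely odd representation of $G_0$. A homomorphism $G\to E$ of finite supergroups is the same as a homomorphism $s_0:G_0\to E_0$ together with an $s_0$-equivariant linear map $s_1:\mathfrak g\to\mathfrak e$.
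\end{fact}

\subsection{Finite tensor categories}

The following results are used only in \S\S\ref{sec:finite}--\ref{sec:application}.

\begin{fact}\label{fact:finite}
Let all tensor categories below be finite.
\begin{enumerate}
\item Tensor functors preserve Frobenius-Perron dimensions of objects. If $Q:\cX\to\cY$ is surjective with right adjoint $I$, then every object of $\cY$ is a quotient of some $Q(x)$, and $\FPdim I(1)=\FPdim(\cX)/\FPdim(\cY)$. An inclusion or a surjection between categories of equal dimension is an equivalence \cite[Thm.~6.1.16, Lem.~6.2.4, \S6.3]{EGNO}.
\item For a tensor subcategory $\cC\subseteq\cD$, the relative center $Z_\cC(\cD)$ is a finite tensor category of dimension $\FPdim(\cC)\FPdim(\cD)$, and $\Forget_\cC:Z(\cD)\to Z_\cC(\cD)$ is surjective \cite[\S\S7.16--7.17]{EGNO}. Indeed, $Z_\cC(\cD)$ is the dual of $\cC\boxtimes\cD^{\op}$ with respect to $\cD$, and $\Forget_\cC$ is dual to an inclusion.
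\item The M\"uger center of $Z(\cD)$ is trivial, and $\cX''=\cX$ for every tensor subcategory $\cX\subseteq Z(\cD)$ \cite[Prop.~8.6.3]{EGNO}, \cite[Thms.~1.1 and 4.9]{Shi}.
\item The end $L=\int_{d\in\cD}d\otimes d^*$ is the underlying object of the value at $1$ of the right adjoint of $Z(\cD)\to\cD$ (see \cite[\S2]{Shi} for the dual statement). By (1) and (2), $\FPdim(L)=\FPdim(\cD)$.
\end{enumerate}
\end{fact}

\section{Descent along a braided tensor functor}\label{sec:descent}

In this section and the next, $P:\cB\to\cW$ is an arbitrary braided tensor functor between braided tensor categories. We write $\cS$ for the M\"uger center of $\cB$, and $\cT\subseteq\cK\subseteq\cW$ for the images of $\cS$ and $\cB$. Then $\cT$ centralizes $\cK$, and in particular $\cT$ is symmetric.

\subsection{Enrichment over the M\"uger center}

For $b\in\cB$, let $b^\flat$ be its largest subobject in $\cS$. For $w\in\cK$, let $w^\flat$ be its largest subobject in $\cT$. These functors are right adjoint to the inclusions $\cS\subseteq\cB$ and $\cT\subseteq\cK$, so they are left exact.

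\begin{lem}\label{lem:flat}
For every $b\in\cB$, we have $P(b^\flat)=(Pb)^\flat$.
\end{lem}
\begin{proof}
For $x\in\cB$, let $\kappa_x:b\to b\otimes x\otimes x^*$ be the mate of $\beta_{x,b}\beta_{b,x}-\id_{b\otimes x}$. By naturality of the braiding and exactness of $\otimes$, a subobject of $b$ centralizes $x$ if and only if $\kappa_x$ vanishes on it. Hence $b^\flat=\bigcap_x\ker(\kappa_x)$. Since $b$ has finite length, finitely many objects $x_1,\dots,x_r$ suffice in this intersection. As $P$ is exact and braided, $P(b^\flat)=\bigcap_i\ker P(\kappa_{x_i})$ is the largest subobject of $Pb$ which centralizes every $Px_i$. It therefore contains $(Pb)^\flat$. The other inclusion is clear.
\end{proof}

For $a,w\in\cK$, define
\[
[a,w]:=(w\otimes a^*)^\flat\in\cT,
\qquad\text{so that}\qquad
\Hom(t\otimes a,w)\cong\Hom(t,[a,w])\quad(t\in\cT).
\]
Let $j:[a,w]\otimes a\to w$ be the evaluation. As in \cite{MP}, these hom objects make $\cK$ into a $\cT$-enriched monoidal category. Composition is the mate of $j\circ(\id\otimes j)$. The tensor product $\mu:[a,w]\otimes[a',w']\to[a\otimes a',w\otimes w']$ is determined by
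\begin{equation}\label{eq:mu}
j\circ(\mu\otimes\id_{a\otimes a'})=(j\otimes j)\circ(\id\otimes\beta_{[a',w'],a}\otimes\id).
\end{equation}
The map $\mu$ is monic. Indeed, its composite with the inclusion of $[a\otimes a',w\otimes w']$ is
\[
[a,w]\otimes[a',w']\hookrightarrow w\otimes a^*\otimes[a',w']\xrightarrow{\ \id\otimes\beta\ }w\otimes[a',w']\otimes a^*\hookrightarrow w\otimes w'\otimes a'^*\otimes a^*.
\]

In the same way, $\cB$ is an $\cS$-enriched monoidal category with hom objects $[x,y]=(y\otimes x^*)^\flat$. Lemma \ref{lem:flat} gives
\begin{equation}\label{eq:homs}
P[x,y]=[Px,Py]\qquad(x,y\in\cB),
\end{equation}
compatibly with $j$ and $\mu$.

\subsection{Classification of lifts in terms of M\"uger centers}

Let $\cF:\cV\to\cW$ be a strong monoidal functor. We assume that $\cF$ is \emph{admissible}, meaning that every $\cF(v)$ is a quotient of some $Px$. In particular, $\cF$ takes values in $\cK$. The maps $\mu$ make
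\[
M:\cB^{\op}\times\cV\to\cT,\qquad M(x,v):=[Px,\cF(v)]
\]
into a lax monoidal functor. We write $j_{x,v}:M(x,v)\otimes Px\to\cF(v)$ for the evaluation. Every morphism $Px\to\cF(v)$ factors through $j_{x,v}$. So for each $v$, there is an $x$ for which $j_{x,v}$ is epic.

\begin{defn}\label{defn:datum}
A \emph{descent datum} for $\cF$ is a choice, up to equivalence, of lifts $\tM(x,v)\in\cS$ of the objects $M(x,v)\in\cT$ such that
\begin{enumerate}
\item $M(f,g)$ descends for all morphisms $f$ in $\cB$ and $g$ in $\cV$,
\item all the maps $\mu:M(x,v)\otimes M(y,w)\to M(x\otimes y,v\otimes w)$ descend, and
\item $\tM(x,1)$ is the lift $[x,1]$ given by \eqref{eq:homs}.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:descent}
Sending a lift $(b_v)_{v\in\cV}$ of $\cF$ along $P$ to $\tM(x,v):=[x,b_v]$ defines a bijection from lifts of $\cF$ to descent data for $\cF$.
\end{thm}
\begin{proof}
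By \eqref{eq:homs}, the objects $[x,b_v]$ form a descent datum. To construct the inverse, fix a descent datum $\tM$. The source of $j_{x,v}$ then has the lift $\tM(x,v)\otimes x$. Call a lift of $\cF(v)$ \emph{adapted} if $j_{x,v}$ descends for every $x\in\cB$.

\smallskip\noindent\underline{Step 1:} \emph{Every $\cF(v)$ has an adapted lift.}

Choose $y\in\cB$ such that $j_{y,v^*}$ is epic, and put $a:=\tM(y,v^*)\otimes y$. The right dual of $j_{y,v^*}:Pa\to\cF(v)^*$ is a monomorphism $m:\cF(v)\to P({}^*a)$. For any $x\in\cB$, the morphism $m\circ j_{x,v}$ is the mate of $\cF(\ev_v)\circ(j_{y,v^*}\otimes j_{x,v})$. By \eqref{eq:mu} and naturality of $j$, the latter is the composite
\begin{align*}
M(y,v^*)\otimes Py\otimes M(x,v)\otimes Px
&\xrightarrow{\ \id\otimes\beta^{-1}\otimes\id\ }M(y,v^*)\otimes M(x,v)\otimes P(y\otimes x)\\
&\xrightarrow{\ \mu\otimes\id\ }M(y\otimes x,v^*\otimes v)\otimes P(y\otimes x)\\
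&\xrightarrow{\ M(\id,\ev_v)\otimes\id\ }M(y\otimes x,1)\otimes P(y\otimes x)\xrightarrow{\ j\ }1.
\end{align*}
The first arrow descends because $P$ is braided. The other three descend by conditions (2), (1), and (3) of Definition \ref{defn:datum}. Hence
\[
m\circ j_{x,v}=P(f_x)\qquad\text{for some }f_x:\tM(x,v)\otimes x\to{}^*a.
\]
Choose $x_0$ such that $j_{x_0,v}$ is epic, and let $b_v\subseteq{}^*a$ be the image of $f_{x_0}$. Since $P$ is exact, $m$ identifies $\cF(v)$ with $Pb_v$. Every $j_{x,v}$ then descends by the second part of Lemma \ref{lem:cancel}.

\smallskip\noindent\underline{Step 2:} \emph{Adapted lifts are unique up to equivalence, and they form a lift of $\cF$.}

Let $b_v$ and $b_w$ be adapted lifts, and choose $x,y$ such that $j_{x,v}$ and $j_{y,w}$ are epic. For $g:v\to w$, the morphism
\[
\cF(g)\circ j_{x,v}=j_{x,w}\circ(M(\id,g)\otimes\id)
\]
descends, so $\cF(g)$ descends by Lemma \ref{lem:cancel}. Taking $g=\id_v$ proves uniqueness. By \eqref{eq:mu}, the composite of the epimorphism $j_{x,v}\otimes j_{y,w}$ with the tensorator $\cF(v)\otimes\cF(w)\to\cF(v\otimes w)$ descends. So the tensorator descends too. By condition (3), the unit object of $\cB$ is an adapted lift of $\cF(1)$, so the unit constraint descends.

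\smallskip\noindent\underline{Step 3:} \emph{The two constructions are inverse to each other.}

Any lift of $\cF$ is adapted to the descent datum it defines, so we recover it by uniqueness. Conversely, let $b_v$ be adapted to $\tM$. The morphism $\tM(x,v)\otimes x\to b_v$ over $j_{x,v}$ has a mate $\tM(x,v)\to[x,b_v]$, which $P$ sends to the identity of $M(x,v)$. Hence these two lifts of $M(x,v)$ are equivalent.
\end{proof}

\section{The equivariant functor lifting problem}\label{sec:equivariant}

We keep the notation of \S\ref{sec:descent}, and we choose a symmetric tensor functor $\varphi:\cT\to\cU$ to a symmetric tensor category. One can always take $\varphi=\id_\cT$, which involves no choice. If $\cW$ is finite and $\Bbbk$ has characteristic zero, one can take $\cU=\sVec$ by Fact \ref{fact:super}.

\subsection{Equivariant structures}

\begin{defn}
The \emph{Galois pair} of $P$ consists of $G:=\Aut_\otimes(\varphi P|_\cS)$ and $H:=\Aut_\otimes(\varphi)$. The Galois pair of a tensor functor $\Phi:\cC\to\cD$ is that of $P:\cB_\Phi\to Z(\cC)$.
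\end{defn}

Every object of $\cT$ is a subquotient of an object of $P(\cS)$, so the restriction map $H\to G$ is injective. Under Theorem \ref{thm:Deligne}, the functor $P:\cS\to\cT$ becomes restriction from $G$ to $H$. The group $H$ acts on all the objects $\varphi M(x,v)$, and we call this action the \emph{canonical $H$-equivariant structure} on $\cF$. The larger group $G$ acts on the objects $\varphi M(x,1)=\varphi P[x,1]$.

\begin{defn}
A \emph{$G$-equivariant structure} on $\cF$ is an action of $G$ on every $\varphi M(x,v)$, equal to the given action when $v=1$, for which all the maps $\varphi M(f,g)$ and $\varphi(\mu)$ are equivariant.
\end{defn}

Let $E(R)$ be the group of monoidal natural automorphisms of the lax monoidal functor $\varphi M(-,-)\otimes R$. It is cut out by equations in the product of the automorphism groups of the objects $\varphi M(x,v)$, so $E$ is an affine group scheme in $\cU$. The canonical $H$-equivariant structure is a homomorphism $\iota:H\to E$.

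\begin{lem}\label{lem:pi}
There is a unique homomorphism $\pi:E\to G$ such that $\alpha\in E(R)$ acts on $\varphi P[x,1]\otimes R$ by $\pi(\alpha)$ for every $x\in\cB$. The composite $\pi\circ\iota$ is the inclusion of $H$.
\end{lem}
\begin{proof}
On $\cS$, the functor $x\mapsto[x,1]=x^*$ is a monoidal equivalence $\cS^{\op}\to\cS$. So the components $\alpha_{x,1}$ with $x\in\cS$ come from a unique element $\pi(\alpha)\in G(R)$. For general $x$, the right dual of $[x,1]\subseteq x^*$ is an epimorphism $x\to x'$ with $x'\in\cS$, and it induces an isomorphism $[x',1]\to[x,1]$. By naturality, $\alpha_{x,1}$ is also given by $\pi(\alpha)$. The last claim is immediate.
\end{proof}

\subsection{The exact sequence}

For a commutative algebra $R$ in $\Ind(\cU)$, let $\cK_R$ be the monoidal category with the same objects as $\cK$ and with
\[
\cK_R(a,w):=\Hom(1,\varphi[a,w]\otimes R).
\]
Composition and tensor product come from the enrichment of $\cK$ and the multiplication of $R$. There is a monoidal functor $\cK\to\cK_R$ which is the identity on objects. When $H$ is a finite group in characteristic zero, $\cU=\Vect$, and $R=\Bbbk$, this is the de-equivariantization of $\cK$ by $\cT=\Rep(H)$, up to idempotent completion.

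\begin{defn}
Let $N(R)$ be the group of monoidal natural automorphisms of the composite $\cV\xrightarrow{\cF}\cK\to\cK_R$.
\end{defn}

The functor $w\mapsto\Hom(1,\varphi(w^\flat)\otimes R)$ is left exact on $\cK$. So an epimorphism $p:a\to w$ and a monomorphism $m:w\to a'$ of $\cK$ remain epic and monic in $\cK_R$. Since $w\otimes w^*=(w\otimes a^*)\cap(a'\otimes w^*)$ inside $a'\otimes a^*$, left exactness also gives the following lifting property in $\cK_R$:
\begin{equation}\label{eq:diagonal}
m\circ f=g\circ p
\quad\Longrightarrow\quad
f=n\circ p\ \text{ and }\ g=m\circ n\ \text{ for a unique }n\in\cK_R(w,w).
\end{equation}

\begin{prop}\label{prop:kernel}
Postcomposition defines an isomorphism from $N$ onto $\ker(\pi)$.
\end{prop}
\begin{proof}
Postcomposition with $n\in N(R)$ is a monoidal natural automorphism of $\varphi M\otimes R$, and it lies in $\ker(\pi)$ because $n_1=\id$. It determines $n_v$ through its value on an epimorphism $Px\to\cF(v)$. It remains to prove surjectivity.

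Let $\alpha\in\ker(\pi)(R)$. For every $R$-algebra $R'$, it permutes each set $\cK_{R'}(Px,\cF(v))$. These permutations preserve tensor products, commute with postcomposition by the morphisms $\cF(g)$, and are trivial when $v=1$. For $f':Py\to\cF(v^*)$, write ${}^*f':\cF(v)\to{}^*(Py)$ for its right dual. For $f:Px\to\cF(v)$, we have
\[
\cF(\ev_v)\circ(\alpha f'\otimes\alpha f)=\alpha\big(\cF(\ev_v)\circ(f'\otimes f)\big)=\cF(\ev_v)\circ(f'\otimes f).
\]
Taking mates gives ${}^*(\alpha f')\circ\alpha f={}^*f'\circ f$.

Choose epimorphisms $p:Px\to\cF(v)$ and $q:Py\to\cF(v^*)$ in $\cK$. Put $m:={}^*q$, which is monic, and $g:={}^*(\alpha^{-1}q)$. Taking $f'=\alpha^{-1}q$ above, we get
\[
m\circ\alpha f=g\circ f\qquad\text{for all }z\in\cB\text{ and }f\in\cK_{R'}(Pz,\cF(v)).
\]
For $f=p$, \eqref{eq:diagonal} gives $n_v\in\cK_R(\cF(v),\cF(v))$ with $g=m\circ n_v$. Cancelling $m$ shows that $\alpha f=n_v\circ f$ for all $f$. So $\alpha$ is postcomposition with the family $(n_v)$. Naturality and monoidality of this family follow from those of $\alpha$, after precomposing with epimorphisms of the form $p$ and their tensor products. The family obtained from $\alpha^{-1}$ is its inverse.
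\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply the above to $P:\cB_\Phi\to Z(\cC)$. The sequence \eqref{eq:sequence} is exact by Proposition \ref{prop:kernel}. By Theorem \ref{thm:descent}, lifts of $\cF$ correspond to descent data. By Theorem \ref{thm:Deligne}, an equivalence class of lifts of $t\in\cT$ to $\cS$ is the same as an action of $G$ on $\varphi(t)$ extending the action of $H$. Moreover, a morphism in $\cT$ descends exactly when its image under $\varphi$ is $G$-equivariant. Hence descent data are the $G$-equivariant structures which extend the canonical $H$-equivariant structure.

Finally, a family of $G$-actions for which all $\varphi M(f,g)$ and $\varphi(\mu)$ are equivariant is a homomorphism $s:G\to E$. By Lemma \ref{lem:pi}, it gives the prescribed action for $v=1$ if and only if $\pi\circ s=\id_G$. It extends the action of $H$ if and only if $s|_H=\iota$.
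\end{proof}

Dividing one splitting by another gives the following corollary.

\begin{cor}\label{cor:cocycles}
If $\cF$ has a lift, then $E\cong N\rtimes G$, and $\Lift_\Phi(\cF)$ is in bijection with the set of crossed homomorphisms $G\to N$ which are trivial on $H$.
\end{cor}

\begin{remark}
Suppose $\cC$ is the trivial component of a faithful $\Gamma$-grading on a fusion category $\cD$ in characteristic zero. By \cite{GNN}, $\cB_\Phi\cong Z(\cC)^\Gamma$, and $P$ forgets the equivariant structure. So $P$ is surjective, $\cS=\Rep(\Gamma)$, and $\cT=\Vect$. Hence every $\cF$ is admissible, $(G,H)=(\Gamma,1)$, and $N(\Bbbk)=\Aut_\otimes(\cF)$.

If $I$ is the right adjoint of $P$, then $M(x,v)=\Hom(x,I\cF(v))$, and the Yoneda lemma gives $E(\Bbbk)=\Aut_\otimes(I\circ\cF)$. Thus \eqref{eq:sequence} is the sequence of \cite[Thm.~1.2]{JMPP}. That article regards $I$ as oplax rather than lax monoidal, but both conventions give the automorphisms which permute the summands $\gamma(\cF(v))$, $\gamma\in\Gamma$, compatibly with tensor products. The two obstructions of \cite{JMPP} are the surjectivity of $\pi$ and the existence of a splitting. Admissibility is a further obstruction which precedes both.
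\end{remark}

\section{The Galois pair of a finite extension}\label{sec:finite}

In this section, $\cC$ is a tensor subcategory of a finite tensor category $\cD$. Then $\cB:=\cB_\Phi$ is the tensor subcategory of $Z(\cD)$ whose underlying objects lie in $\cC$, and $P$ is the restriction of $\Forget_\cC$. Recall that $A=I_\cC(1)$. By Fact \ref{fact:finite},
\begin{equation}\label{eq:dimA}
\FPdim(A)=\FPdim(\cD)/\FPdim(\cC).
\end{equation}

For $z\in\cB$ and $y\in Z_\cC(\cD)$, the composite
\[
\theta_{z,y}:=\sigma^z_y\circ\sigma^y_z:z\otimes y\to z\otimes y
\]
is defined and natural in $y$. It is the double braiding of $Z(\cD)$ if $y$ comes from $Z(\cD)$, and the double braiding of $Z(\cC)$ if $y\in Z(\cC)$.

\begin{lem}\label{lem:adjoint}
If $\theta_{z,y}=\id$, then $z$ centralizes $I_\cC(y)$.
\end{lem}
\begin{proof}
Let $\varepsilon:\Forget_\cC I_\cC(y)\to y$ be the counit. By duality for $z$ and adjunction, an endomorphism $f$ of $z\otimes I_\cC(y)$ in $Z(\cD)$ is determined by $(\id\otimes\varepsilon)\circ f$. If $f$ is the double braiding, this composite is $\theta_{z,y}\circ(\id\otimes\varepsilon)=\id\otimes\varepsilon$.
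\end{proof}

\begin{lem}\label{lem:centralizer}
We have $\cB=\langle A\rangle'$ and $\cB'=\langle A\rangle$ in $Z(\cD)$.
\end{lem}
\begin{proof}
Lemma \ref{lem:adjoint} with $y=1$ gives $\cB\subseteq\langle A\rangle'$. For the converse, let $\varepsilon:A\to1$ be the counit, regarded as a morphism of $\cD$. The objects $d\in\cD$ such that $(\varepsilon\otimes\id_d)\circ\sigma^A_d=\id_d\otimes\varepsilon$ form a tensor subcategory $\cC_1\supseteq\cC$. If $z\in Z(\cD)$ centralizes $A$, then $\sigma^A_z=(\sigma^z_A)^{-1}$. Naturality of $\sigma^z$ then shows that $z$ lies in $\cC_1$. So it suffices to prove $\cC_1=\cC$.

Let $A_1:=I_{\cC_1}(1)$, with counit $\varepsilon_1$. Since $\varepsilon$ is a morphism in $Z_{\cC_1}(\cD)$ and $\varepsilon_1$ is a morphism in $Z_\cC(\cD)$, adjunction gives morphisms $A\to A_1\to A$ in $Z(\cD)$ compatible with the counits. Their composite is therefore $\id_A$, so $\FPdim(A)\le\FPdim(A_1)$. By \eqref{eq:dimA} for $\cC$ and $\cC_1$, we get $\FPdim(\cC_1)\le\FPdim(\cC)$, and hence $\cC_1=\cC$. The second equality follows from Fact \ref{fact:finite}(3).
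\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(1) By Lemma \ref{lem:centralizer}, $\cS=\cB\cap\cB'=\langle A\rangle'\cap\langle A\rangle$.

(2) By Fact \ref{fact:finite}(1), $\cF$ is admissible if and only if $\cF(\cV)\subseteq\cK$. Since $\cK=\cK''$ in $Z(\cC)$, it suffices to show that
\[
\cK'=Z(\cC)\cap\langle\Forget_\cC(A)\rangle.
\]
Suppose $y\in Z(\cC)$ is a subquotient of $\Forget_\cC(a)$ with $a\in\langle A\rangle$. For $z\in\cB$, we have $\theta_{z,\Forget_\cC(a)}=\id$, so $\theta_{z,y}=\id$ by naturality. Thus $y\in\cK'$. Conversely, if $y\in\cK'$, then $I_\cC(y)\in\cB'=\langle A\rangle$ by Lemmas \ref{lem:adjoint} and \ref{lem:centralizer}. As $\Forget_\cC$ is surjective, $y$ is a quotient of $\Forget_\cC I_\cC(y)$.

(3) By Lemma \ref{lem:centralizer}, $A_0$ is the largest subobject of $A$ in $\cB$, and it lies in $\cS$. For $b\in\cS$, we have $\Hom(b,A_0)=\Hom(b,A)=\Hom(Pb,1)$. So $A_0$ is the value at $1$ of the right adjoint of the surjection $\cS\to\cT$. The claim follows from Fact \ref{fact:finite}(1) and \eqref{eq:dimA}.
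\end{proof}

\begin{cor}
If $A_0\cong1$, then $\cF$ has at most one lift. It has one if and only if $\cF(\cV)$ centralizes $Z(\cC)\cap\langle\Forget_\cC(A)\rangle$.
\end{cor}
\begin{proof}
Here $\cS\to\cT$ is an equivalence. So $G=H$, and for admissible $\cF$ the only allowed splitting is $\iota$.
\end{proof}

\section{Examples}\label{sec:examples}

Except in Example \ref{ex:Hom}, $\Bbbk$ has characteristic zero in this section. For a finite group $\Gamma$, we identify both $Z(\Vect(\Gamma))$ and $Z(\Rep(\Gamma))$ with the category of vector bundles on $\Gamma$ which are equivariant for conjugation. Two such bundles centralize each other when each element in the support of either one acts trivially on the other.

\subsection{Group theoretical inclusions}

\begin{example}
Let $\Lambda\le\Gamma$ be any subgroup, and let $\Lambda_0$ be the intersection of its conjugates. For $\Vect(\Lambda)\subseteq\Vect(\Gamma)$, the category $\cB_\Phi$ consists of the $\Gamma$-equivariant bundles on $\Lambda_0$. So $(G,H)=(\Gamma/\Lambda_0,\Lambda/\Lambda_0)$, and $\cF$ is admissible exactly when its values are supported on $\Lambda_0$. In particular, every faithful transitive permutation group, with its point stabilizer, occurs as a Galois pair.

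A lift of the canonical enrichment $\Rep(\Lambda)\to Z(\Vect(\Lambda))$ is a monoidal extension of $\Lambda$-actions to $\Gamma$-actions, that is, a retraction $\Gamma\to\Lambda$. The case of a normal subgroup is treated in \cite[\S6]{JMPP}.
\end{example}

\begin{example}\label{ex:Rep}
Let $\Lambda\trianglelefteq\Gamma$ be a normal subgroup with centralizer $\Lambda^c$, and consider $\Rep(\Gamma/\Lambda)\subseteq\Rep(\Gamma)$. Then $\cB_\Phi$ consists of the $\Gamma/\Lambda$-equivariant bundles on $\Lambda^c$, and $P$ is pushforward to $\Gamma/\Lambda$. So $\cF$ is admissible exactly when its values are supported on $\Lambda\Lambda^c/\Lambda$. The M\"uger center $\cS$ consists of the $Q$-equivariant bundles on $Z(\Lambda)$, where $Q:=\Gamma/\Lambda\Lambda^c$. Hence
\[
(G,H)=\big(\widehat{Z(\Lambda)}\rtimes Q,\ Q\big).
\]
For instance, $\Rep(S_3)\subseteq\Rep(S_4)$ has Galois pair $(S_4,S_3)$, although $\Rep(S_4)$ has no nontrivial grading.
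\end{example}

For a graded extension, the first obstruction of \cite{JMPP} depends only on $\cD$ as a $\cC$-bimodule category. Admissibility does not.

\begin{example}
Let $\Lambda=\bbZ/8\rtimes(\bbZ/8)^\times$. The involution $\tau(a,u)=(a+(u^2-1)/2,\,u)$ preserves every conjugacy class and is not inner \cite{Wall}. Put $\Gamma_1=\Lambda\rtimes\langle\tau\rangle$ and $\Gamma_2=\Lambda\times\bbZ/2$, and let $\cC=\Rep(\bbZ/2)$. Each irreducible representation of $\Lambda$ has exactly two extensions to $\Gamma_i$. So $\Rep(\Gamma_1)$ and $\Rep(\Gamma_2)$ are both direct sums of the same number of copies of the regular $\cC$-bimodule.

Every enrichment of $\cC$ lifts to $\Rep(\Gamma_2)=\Rep(\Lambda)\boxtimes\cC$. In $\Gamma_1$, however, we have $\Lambda^c\subseteq\Lambda$. By Example \ref{ex:Rep}, only the enrichments with values in $\Rep(\bbZ/2)\subsetneq Z(\cC)$ are admissible for $\Rep(\Gamma_1)$.
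\end{example}

\subsection{Infinite and nonreduced Galois groups}

\begin{example}
Let $\Gamma_1,\Gamma_2$ be nontrivial finite groups, and let $\Phi$ be the composite $\Rep(\Gamma_1)\to\Vect\to\Vect(\Gamma_2)$. An object of $\cB_\Phi$ is a representation of $\Gamma_1$, with its symmetric half-braiding, together with an unrelated action of $\Gamma_2$. So $G$ is the proalgebraic completion of the free product $\Gamma_1*\Gamma_2$, and $H=\Gamma_1$. Thus $\cB_\Phi$ need not be finite or semisimple, even for a functor between fusion categories.
\end{example}

\begin{example}\label{ex:Hom}
Let $\Gamma$ and $\Delta$ be finite group schemes over any $\Bbbk$. Take $\cC=\Vect$, let $\cD$ be the category of finite dimensional $\cO(\Gamma)$-modules, and let $\cF:\Rep(\Delta)\to\Vect$ be the fiber functor. For a vector space $X$, a natural map $d\otimes X\to X\otimes d$ is given by an element of $\cO(\Gamma)\otimes\End(X)$. It is a half-braiding exactly when this element is a representation of $\Gamma$. So $\cB_\Phi=\Rep(\Gamma)$, and
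\[
\Lift_\Phi(\cF)=\Hom(\Gamma,\Delta).
\]
The same formula holds for finite supergroups, with $\sVec$ in place of $\Vect$. We note three cases.
\begin{itemize}
\item For $\Gamma=(\bbZ/2)^r$ and $\Delta=(\bbZ/2)^m$, there are $2^{mr}$ lifts. This is equality in Theorem \ref{thm:variety}.
\item For purely odd $\Gamma$ and $\Delta$ of dimensions $r$ and $m$ in characteristic zero, the lifts form $\bbA^{mr}$.
\item In characteristic $p$, let $\Gamma=\alpha_p$ and let $\Delta$ be the Frobenius kernel of $GL_2$. The lifts form the cone of nilpotent $2\times2$ matrices, which is singular.
\end{itemize}
\end{example}

\section{Application: the variety of enrichments}\label{sec:application}

In this section, $\Bbbk$ has characteristic zero, $\cV$, $\cC$, and $\cD$ are finite tensor categories, and $\cF$ is a tensor functor. A natural transformation $d\otimes\Phi\cF(v)\to\Phi\cF(v)\otimes d$ is determined by its value on a pair of projective generators, so such transformations form a finite dimensional vector space. The conditions defining a lift are polynomial, since invertibility of a half-braiding follows from the other axioms by rigidity. We regard $\Lift_\Phi(\cF)$ as a reduced closed subvariety of this vector space.

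To prove Theorem \ref{thm:variety}, we may assume that a lift exists. By naturality, all lifts have the same half-braidings with the objects of $\operatorname{Im}\Phi$. These define a tensor functor $\cV\to Z(\operatorname{Im}\Phi)$ whose variety of lifts to $\cD$ is $\Lift_\Phi(\cF)$. So we may also assume that $\Phi$ is an inclusion $\cC\subseteq\cD$. Then $\cS$ is finite. We take $\cU=\sVec$, so that $H\subseteq G$ are finite supergroups.

\subsection{The kernel is finite}

\begin{lem}\label{lem:N}
$N$ is a finite supergroup, and $\dim\cO(N)\le\FPdim(\cV)$.
\end{lem}
\begin{proof}
Let $L=\int_{v\in\cV}v\otimes v^*$, and consider the super vector space $X:=\varphi(\cF(L)^\flat)$. By Fact \ref{fact:finite}, $\dim X\le\FPdim(L)=\FPdim(\cV)$.

Let $q$ be a projective generator of $\cV$. Then $L$ is the equalizer of the left and right actions of $\End(q)$ on $q\otimes q^*$. The functor $(v,w)\mapsto\cK_R(\cF(v),\cF(w))$ is left exact in each variable. Using presentations by copies of $q$, we see that a natural endomorphism of $\cF:\cV\to\cK_R$ is the same as an endomorphism of $\cF(q)$ commuting with $\End(q)$. By left exactness again, these endomorphisms form the even part of $X\otimes R$.

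Now $N(R)$ is defined by the equations $n_1=\id$ and $n_{v\otimes w}=n_v\otimes n_w$, since invertibility follows by rigidity of $\cV$. So $\cO(N)$ is generated as an algebra by the image of $X^*$. This image is spanned by the coefficients $n\mapsto\xi(n_v)$, for $v\in\cV$ and linear forms $\xi$ on $\varphi[\cF(v),\cF(v)]$. Since $\mu$ is monic and $n_{v\otimes w}=\mu(n_v\otimes n_w)$, a product of two coefficients is again a coefficient. So is the constant function $1$. Therefore $X^*\to\cO(N)$ is surjective.
\end{proof}

\subsection{The classification is algebraic}

A lift of $\cF$ gives a family of half-braidings $\widetilde\sigma$. By Theorem \ref{thm:main}, it also gives a linear map $\rho:\Bbbk G\to\prod_{x,v}\End_\Bbbk(\varphi M(x,v))$, namely the action of $G$.

\begin{lem}\label{lem:linear}
For finitely many lifts, indexed by $i$, and scalars $a_i$, we have $\sum_ia_i\widetilde\sigma^i=0$ if and only if $\sum_ia_i\rho^i=0$.
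\end{lem}
\begin{proof}
We first prove the analogous statement for lifts $t^i\in\cS$ of a single object $t\in\cT$. Let $J:\cT\to\cS$ be right adjoint to $P$, with counit $\varepsilon:Jt\to t$ and units $u^i:t^i\to Jt$. We regard $\varepsilon$ and $u^i$ as morphisms in $Z(\cC)$, and we put $u:=\sum_ia_iu^i$. Under Theorem \ref{thm:Deligne}, $Jt$ is the coinduced module $\Hom_{\Bbbk H}(\Bbbk G,\varphi(t))$, and $u^i$ is the mate of the $i$-th action of $\Bbbk G$ on $\varphi(t)$. So the given linear combination of actions vanishes if and only if $u=0$.

For $d\in\cD$, put $\eta_d:=(\varepsilon\otimes\id_d)\circ\sigma^{Jt}_d$. Since $u^i$ respects half-braidings and $\varepsilon u^i=\id$, we have
\[
\sum_ia_i\sigma^{t^i}_d=\eta_d\circ(\id_d\otimes u).
\]
Let $Y\subseteq Jt$ be the largest subobject in $\cD$ such that every $\eta_d$ vanishes on $d\otimes Y$. The identity $\eta_{d\otimes e}=(\eta_d\otimes\id_e)\circ(\id_d\otimes\sigma^{Jt}_e)$ shows that $\sigma^{Jt}_e$ maps $e\otimes Y$ into $Y\otimes e$. So $Y$ is a subobject of $Jt$ in $Z(\cD)$, and hence in $\cS$. As $\varepsilon=\eta_1$ vanishes on $Y$, adjunction gives $Y=0$. Thus the linear combination of half-braidings also vanishes if and only if $u=0$.

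We apply this to $t=M(x,v)$ and $t^i=[x,b^i_v]$, where $(b^i_v)$ is the $i$-th lift of $\cF$. The inclusion $t^i\to b^i_v\otimes x^*$ and the evaluation $t^i\otimes x\to b^i_v$ are morphisms in $Z(\cD)$ whose underlying morphisms in $\cD$ do not depend on $i$. The inclusion shows that a linear relation among the half-braidings of the $b^i_v$ also holds for those of the $t^i$. The evaluation, for an $x$ which makes it epic, shows the converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variety}]
By Corollary \ref{cor:cocycles} and Lemma \ref{lem:N}, $E\cong N\rtimes G$ is a finite supergroup. We use the notation of Fact \ref{fact:super}. By Theorem \ref{thm:main}, lifts correspond to the pairs $(s_0,s_1)$ where
\begin{itemize}
\item $s_0:G_0\to E_0$ is a homomorphism which splits $\pi$ and agrees with $\iota$ on $H_0$, and
\item $s_1:\mathfrak g\to\mathfrak e$ is an $s_0$-equivariant linear map which splits $\pi$ and agrees with $\iota$ on $\mathfrak h$.
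\end{itemize}
Put $r:=\lfloor\log_2[G_0:H_0]\rfloor$, $\delta:=\dim(\mathfrak g/\mathfrak h)$, and $\nu:=\dim\mathfrak n$. Adjoining a new element to a subgroup at least doubles its order, so $G_0$ is generated by $H_0$ and $r$ further elements. Hence there are at most $|N_0|^r$ choices of $s_0$. For each of them, the conditions on $s_1$ are affine linear, and two solutions differ by an element of $\Hom(\mathfrak g/\mathfrak h,\mathfrak n)$. So the solutions form either the empty set or an affine space of dimension at most $\delta\nu$.

For fixed $s_0$, the action $\rho$ depends polynomially on $s_1$. Conversely, $s_1$ is recovered linearly from $\rho|_{\mathfrak g}$, because $E$ acts faithfully on $\varphi M$. So $s_1\mapsto\rho$ is a closed embedding of this affine space, and different choices of $s_0$ give disjoint images. By Lemma \ref{lem:linear}, the bijection $\rho\mapsto\widetilde\sigma$ extends to a linear isomorphism between the spans of the two sets, which are finite dimensional. Thus $\Lift_\Phi(\cF)$ is isomorphic to the disjoint union of these affine spaces.

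By Theorem \ref{thm:finite}(3) and its proof,
\[
2^{r+\delta}\le[G_0:H_0]\,2^\delta=\dim\Hom_{\Bbbk H}(\Bbbk G,\Bbbk)=\FPdim(A_0)\le\ell.
\]
By Lemma \ref{lem:N}, $|N_0|\,2^\nu\le\FPdim(\cV)$. Therefore
\[
\sum_i2^{m_i}\le|N_0|^r\,2^{\delta\nu}\le(|N_0|\,2^\nu)^{r+\delta}\le\FPdim(\cV)^{\lfloor\log_2\ell\rfloor}.
\]
If $\cD$ is fusion, then so is $Z(\cD)$ \cite{ENO05}, and hence so is $\cS$. In that case $\mathfrak g=0$, and every $m_i$ is zero.
\end{proof}

We conclude with a consequence which does not mention a given enrichment.

\begin{cor}
Let $\cV$ be a finite braided tensor category and $\Phi:\cV\to\cD$ a tensor functor to a finite tensor category, in characteristic zero. The braided functors $\cV\to Z(\cD)$ with underlying tensor functor $\Phi$ form a disjoint union of affine spaces which satisfies the bound of Theorem \ref{thm:variety}.
\end{cor}
\begin{proof}
These functors are exactly the lifts along $\Phi$ of the self-enrichment $\cV\to Z(\cV)$ given by $v\mapsto(v,\beta_{-,v})$.
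\end{proof}

When $\Phi$ is the inclusion of the trivial component of a $\Gamma$-graded fusion category, these functors correspond to equivalence classes of $\Gamma$-crossed braidings extending the braiding of $\cV$ \cite[Thm.~1.3]{JMPP}. So there are at most $\FPdim(\cV)^{\lfloor\log_2|\Gamma|\rfloor}$ such classes.

\end{document}
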